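\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{\bf Eternal solutions to a porous medium equation with strong nonhomogeneous absorption: complete classification of profiles and sharp extinction threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All continuous, non-negative and radially symmetric solutions of the form $u(t,x)=e^{-\alpha t}f(|x|e^{\beta t})$, $\alpha=2\beta/(m-1)$, to
$$
\partial_t u-\Delta u^m+|x|^{\sigma}u^q=0, \qquad \sigma=\frac{2(1-q)}{m-1},
$$
are classified for every $N\ge1$, $m>1$, $q\in(0,1)$ and $\beta\in\real$. Compactly supported profiles with a \emph{dead core} exist for exactly one exponent $\beta_*$, which was known only for $m+q>2$. Profiles vanishing at the origin and positive exactly on $(0,1)$ exist if and only if $\beta>\beta_*$. Near the origin, they oscillate log-periodically below an explicit exponent $\beta_H$ and behave like a power from $\beta_H$ on. Both families lie exactly on the threshold between finite time extinction and convergence to the radially non-increasing eternal solution, and this threshold is shown to be sharp for general initial data, without symmetry assumptions.
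\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
%%%%%%%%%%%%%%%%%%%%

This paper deals with the eternal solutions to the equation
\begin{equation}\label{eq1}
\partial_t u-\Delta u^m+|x|^{\sigma}u^q=0, \qquad x\in\real^N,\quad N\ge1,
\end{equation}
and with their role in its dynamics, in the range of exponents
\begin{equation}\label{range}
m>1, \qquad q\in(0,1), \qquad \sigma=\sigma_*:=\frac{2(1-q)}{m-1}.
\end{equation}
The exponent $\sigma_*$ separates two regimes. If $\sigma<\sigma_*$, every bounded non-negative solution vanishes in finite time, see \cite{Be01,IL23}. If $\sigma>\sigma_*$, solutions which are initially positive near the origin survive and approach a self-similar solution with algebraic decay \cite{ILS24}. Recent results for absorption exponents $q>1$, including dead-core profiles, can be found in \cite{IL26,IM26}.

For $\sigma=\sigma_*$, three kinds of solutions in exponential self-similar form are known. Iagar and Lauren\c{c}ot \cite{IL24} constructed a radially non-increasing one in the whole range \eqref{range}. \emph{Assuming that $m+q>2$}, Iagar, Lauren\c{c}ot and S\'anchez \cite{ILS} then found a solution supported in a shrinking annulus, for a unique positive exponent, and solutions supported in a shrinking ball and vanishing at its center, for all sufficiently large exponents. We remove the restriction on $m+q$, find the exact range of exponents of the last family, and determine all the other profiles.

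\medskip

\noindent\textbf{Main results.} Set $\kappa:=2/(m-1)$ and consider solutions of the form
\begin{equation}\label{SSS}
u(t,x)=e^{-\alpha t}f(|x|e^{\beta t}), \qquad \alpha=\kappa\beta, \quad \beta\in\real.
\end{equation}
The function $f$ then solves
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\alpha f-\beta\xi f'-\xi^{\sigma}f^q=0, \qquad \xi>0.
\end{equation}
A \emph{profile with exponent $\beta$} is a function $f\ge0$, $f\not\equiv0$, such that $f^m\in C^1([0,\infty))$, $(f^m)'(0)=0$, and \eqref{ODE} holds in the sense of distributions. In particular, the contact condition $(f^m)'=0$ is satisfied at each zero of $f$. We call a profile \emph{elementary} if its positivity set is an interval. The rescaling
\begin{equation}\label{resc}
f_\lambda(\xi)=\lambda^{-\kappa}f(\lambda\xi), \qquad \lambda>0,
\end{equation}
maps profiles to profiles with the same exponent.

By \cite[Theorem~1.1 and Section~2.1]{IL24}, there are $\beta^*>0$ and a non-increasing profile $f^*$ with exponent $\beta^*$ such that $f^*(0)=1$ and $\mathrm{supp}\,f^*=[0,\xi^*]$ for some finite $\xi^*$. We denote the corresponding solution \eqref{SSS} by $U^*$ and put $\alpha^*=\kappa\beta^*$. We also need the constants
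\begin{equation}\label{const}
A:=\left[\frac{(m-1)^2}{2m[N(m-1)+2]}\right]^{1/(m-q)}, \qquad
\beta_H:=\frac{m[N(m-1)+2m+2]}{m-1}\,A^{m-1}.
\end{equation}
The first result extends \cite[Theorem~1.1]{ILS} to the whole range \eqref{range} and locates the exponent.

\begin{theorem}\label{th.1}
Assume \eqref{range}. There is a unique $\beta_*\in\real$ for which some profile has its support in a compact subset of $(0,\infty)$. For $\beta=\beta_*$, there is a unique elementary profile $f_*$ such that $\mathrm{supp}\,f_*=[1,\xi_0]$ for some $\xi_0\in(1,\infty)$. Moreover,
\begin{equation}\label{bounds}
\max\left\{\beta^*,\frac{\beta_H}{m}\right\}<\beta_*<\beta_H.
\end{equation}
\end{theorem}

The behavior of $f_*$ at the two edges of its support depends on the sign of $m+q-2$ and is given in Lemma~\ref{lem.edge}. The next result is the optimal form of \cite[Theorem~1.2]{ILS}, which covers $m+q>2$ and $\beta\ge\beta_0$ for a non-explicit $\beta_0>\beta_H$.

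\begin{theorem}\label{th.2}
Assume \eqref{range}. A profile $f$ with $f(0)=0$ and positivity set $(0,1)$ exists if and only if $\beta>\beta_*$, and it is then unique. As $\xi\to0$:
\begin{itemize}
\item[(a)] if $\beta\ge\beta_H$, then $f(\xi)=\xi^{\kappa}[A+o(1)]$;
\item[(b)] if $\beta_*<\beta<\beta_H$, then $f(\xi)=\xi^{\kappa}[\omega_\beta(\ln\xi)+o(1)]$, where $\omega_\beta$ is a positive, periodic and non-constant function.
\end{itemize}
\end{theorem}

There are no other bounded elementary profiles, and the unbounded ones can be listed as well.

\begin{theorem}\label{th.3}
Assume \eqref{range}. Up to the rescaling \eqref{resc}, the elementary profiles are $f^*$, $f_*$, the profiles of Theorem~\ref{th.2}, and the following unbounded ones:
\begin{itemize}
\item[(a)] for each $\beta\in\real$, the function $A\xi^{\kappa}$;
\item[(b)] for each $\beta<\beta^*$, one positive profile with $f(0)=1$;
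\item[(c)] for each $\beta<\beta_*$, one profile with positivity set $(1,\infty)$;
\item[(d)] for each $\beta\in(\beta_*,\beta_H)$, the function $\xi^{\kappa}\omega_\beta(\ln\xi)$;
\item[(e)] for each $\beta\in[\beta_*,\beta_H)$, the solutions to \eqref{ODE} with $f(1)\in(\min\omega_\beta,A)$ and $f'(1)=\kappa f(1)$, where $\min\omega_{\beta_*}$ stands for $0$. Their positivity set is $(0,\infty)$.
\end{itemize}
In cases (b), (c) and (e), $f(\xi)\sim A\xi^\kappa$ as $\xi\to\infty$. The profiles with exponent $\beta$ are exactly the sums of elementary profiles with exponent $\beta$ and disjoint positivity sets. In particular, a bounded profile exists if and only if $\beta\in\{\beta^*\}\cup[\beta_*,\infty)$.
\end{theorem}

We turn to the Cauchy problem. Its dynamics for $\sigma=\sigma_*$ is left open in \cite{IL24,ILS}, a sufficient condition for extinction being given in \cite{IL23}. For a continuous function $\phi\ge0$ on $\real^N$, let
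$$
\M(\phi):=\sup_{x\ne0}|x|^{-\kappa}\phi(x)\in[0,\infty].
$$
No symmetry is assumed in the next statement.

\begin{theorem}\label{th.4}
Assume \eqref{range} and let $u_0\in L^\infty(\real^N)$ be non-negative.
\begin{itemize}
\item[(a)] If the solution $u$ to \eqref{eq1} with initial condition $u_0$ satisfies $u(t_0,0)>0$ for some $t_0>0$, then there is $\tau\in\real$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}e^{\alpha^*t}\|u(t)-U^*(t+\tau)\|_\infty=0.
\end{equation}
\item[(b)] Let $u_0$ be continuous with $0<\M(u_0)<\infty$, and let $u_\theta$ be the solution with initial condition $\theta u_0$, $\theta>0$. There is $\theta_c\in(0,\infty)$ such that $u_\theta$ vanishes in finite time if $\theta<\theta_c$ and satisfies \eqref{conv} for some $\tau$ if $\theta>\theta_c$. For $\theta=\theta_c$, there is $C>0$ such that $A\le\M(u_{\theta_c}(t))\le C$ for all $t\ge0$.

If $u_0(x)=f(|x|)$ with $f=f_*$ or $f$ as in Theorem~\ref{th.2}, then $\theta_c=1$.
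\end{itemize}
\end{theorem}

We do not identify the large time profile of $u_{\theta_c}$ for general data. The following example shows that it need not be radially symmetric.

\begin{remark}\label{rem.1}
Radial symmetry cannot be dropped from Theorem~\ref{th.1}. Let $m+q=2$ and $n:=N(m-1)+2$. On its positivity set, the pressure $\pi=mu^{m-1}/(m-1)$ solves $\partial_t\pi=(m-1)\pi\Delta\pi+|\nabla\pi|^2-m|x|^2$. As in the classical case $\sigma=0$ (see \cite{GS07}), this equation has solutions which are quadratic in $x$. Comparing coefficients shows that
$$
u(t,x)=\left[\frac{m-1}{\sqrt{2mn}}\left(\frac{n}{n+2}e^{-2\beta t}-\big|x-e^{-\beta t}\mathbf{e}_1\big|^2\right)\right]_+^{1/(m-1)}, \qquad \beta=\sqrt{2mn},
$$
solves \eqref{eq1}. This solution is self-similar, and its support is a ball which does not contain the origin. If $N\ge2$, then $\beta/\beta_H=2n/(n+2m)\ge1$, so that $\beta>\beta_*$. If $N=1$, it provides the exact value $\beta_*=\sqrt{2m(m+1)}$.
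\end{remark}

\noindent\textbf{Comments on the techniques.} The dynamical system used in \cite{ILS} is built on the power $f^{m+q-2}$, which ties it to the range $m+q>2$. We use instead the variable $\ln\xi$, as done in \cite{IS22} for the equation with a source, and obtain a Li\'enard equation. Its singular point is handled in Section~\ref{sec.dci} by a one-sided Lipschitz estimate which holds for all $m$ and $q$.

In Section~\ref{sec.orbits}, the exponent $\beta_*$ is found by matching two trajectories which move in opposite directions with $\beta$. This is the scheme of \cite{ILS}, and an instance of Duff's rotated vector fields \cite{Du53}. Two Lyapunov functions give the explicit bounds in \eqref{bounds}. The main step towards Theorems~\ref{th.2} and~\ref{th.3} is the uniqueness and hyperbolicity of the periodic orbit, for which we adapt Zhang's comparison of divergence integrals \cite{Zh86}. The classification is completed in Section~\ref{sec.proofs}.

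Theorem~\ref{th.4} is proved in Section~\ref{sec.cauchy}. Part~(a) uses a sliding argument for entire solutions in the spirit of \cite{BH07}. Part~(b) is an analogue of the sharp threshold results of \cite{Zl06,DM10} for semilinear equations, and it relies here on the homogeneity of \eqref{eq1}.

%%%%%%%%%%%%%%%%%%%%
\section{Dead cores and interfaces}\label{sec.dci}
%%%%%%%%%%%%%%%%%%%%

\subsection{An alternative formulation}

We set
$$
p:=\frac1m,\quad r:=\frac qm,\quad k:=m\kappa=\kappa+2,\quad a:=2k+N-2,\quad b:=k(k+N-2),
$$
and note that $0<r<p<1$, $\sigma=(1-q)\kappa$ and $A^{q-m}=b$. The change of variables
\begin{equation}\label{change}
f(\xi)=A\xi^{\kappa}w(s)^p, \qquad s=\ln\xi, \qquad \gamma=A^{1-m}\beta,
\end{equation}
transforms \eqref{ODE} into
\begin{equation}\label{lienard}
\big(w'+\Phi(w)\big)'+g(w)=0, \qquad \Phi(w):=aw-\gamma w^p, \quad g(w):=b(w-w^r).
\end{equation}
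The rescaling \eqref{resc} becomes a translation in $s$, and $\beta_H$ corresponds to $\gamma_H:=ma$. We put
$$
\varphi(w):=\Phi'(w)=a-\gamma pw^{p-1}, \qquad G(w):=\int_0^wg(z)\,dz.
$$
The function $G$ decreases on $[0,1]$ and increases to infinity on $[1,\infty)$. In the half-plane $\{w>0\}$, Eq.~\eqref{lienard} is the smooth system
\begin{equation}\label{syst}
w'=v, \qquad v'=-\varphi(w)v-g(w).
\end{equation}
Along its orbits, the function $y:=v+\Phi(w)$ satisfies
\begin{equation}\label{y}
y'=-g(w).
\end{equation}
The only critical point of \eqref{syst} is $P=(1,0)$. The linearization at $P$ has determinant $b(1-r)>0$ and trace $p(\gamma-\gamma_H)$, so that $P$ is attracting for $\gamma<\gamma_H$ and repelling for $\gamma>\gamma_H$. By the contact condition, an orbit coming from a profile can meet the axis $\{w=0\}$ only at $O=(0,0)$.

\begin{lemma}\label{lem.origin}
If $f$ is a profile with $f(0)=0$, then $w$ is bounded on $\real$. Conversely, let $w\in C^1(\real)$, $w\ge0$, $w\not\equiv0$, solve \eqref{lienard}, with $w$ and $w'$ bounded as $s\to-\infty$. Then \eqref{change} defines a profile with $f(0)=0$.
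\end{lemma}

\begin{proof}
Integrating \eqref{ODE}, we see that any profile satisfies
\begin{equation}\label{integral}
(f^m)'(\xi)=\beta\xi f(\xi)+\xi^{1-N}\int_0^\xi z^{N-1}\big[z^\sigma f^q(z)-(\alpha+N\beta)f(z)\big]\,dz.
\end{equation}
Let $f(0)=0$ and $S(\xi):=\xi^{-\kappa}\max_{[0,\xi]}f$. One more integration gives $S^m\le C(S+S^q)$ with $C$ independent of $\xi$, so that $S$ is bounded. For the converse, note that $f^m=O(\xi^k)$ and $(f^m)'=O(\xi^{k-1})$ as $\xi\to0$, with $k>2$.
\end{proof}

\subsection{Upper and lower arcs}

A maximal piece of orbit contained in $\{v>0\}$, respectively $\{v<0\}$, will be called an \emph{upper}, respectively \emph{lower}, \emph{arc}. It is a graph $v=\pm V(w)$, where $V$ is a maximal positive solution to
\begin{equation}\label{arc}
\frac{dV}{dw}=\mp\varphi(w)-\frac{g(w)}{V}.
\end{equation}
Upper signs always refer to upper arcs.

Since $(V^2/2)'=\mp\varphi V-g$ and $\varphi$ is integrable near zero, $V$ has a finite limit at each finite endpoint of its interval of definition. At a positive endpoint $w_0$, this limit is zero and $(V^2/2)'\to-g(w_0)$. Therefore the left endpoint belongs to $[0,1]$ and the right endpoint to $[1,\infty]$. At an endpoint equal to $1$, the orbit converges to $P$. At any other endpoint in $(0,\infty)$, it crosses $\{v=0\}$ transversally and continues along an arc of the other type.

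For $w\le1$, the right-hand side of \eqref{arc} is non-increasing in $V$. Consequently, a positive subsolution and a positive supersolution on an interval $(\ell,w_1)\subset(0,1)$ are ordered as soon as their limits at $\ell$ are ordered. This includes the cases when $\ell=0$ or both limits vanish. For the same reason, two solutions $V_1$, $V_2$ on $(\ell,1)$ of the same type, with parameters $\gamma_1$, $\gamma_2$, satisfy $|V_1-V_2|'\le|\gamma_1-\gamma_2|pw^{p-1}$. Hence
\begin{equation}\label{contr}
|V_1-V_2|(w)\le|V_1-V_2|(\ell)+|\gamma_1-\gamma_2|, \qquad \ell\le w\le1.
\end{equation}
If $V(\ell)=0$, we also have
\begin{equation}\label{modulus}
V(w)\le\int_\ell^w|\varphi|\,dz+\left(2\int_\ell^w|g|\,dz\right)^{1/2}, \qquad \ell\le w\le1,
\end{equation}
because the right-hand side is a supersolution.

\begin{lemma}\label{lem.arc}
Let $\gamma\in\real$ and $\ell\in[0,1)$. For each sign, \eqref{arc} has a unique maximal positive solution $V_\pm(\cdot;\ell,\gamma)$ with left endpoint $\ell$ and $V_\pm(\ell;\ell,\gamma)=0$. Denoting its right endpoint by $R_\pm(\ell,\gamma)\in[1,\infty]$, we have $R_+(\ell,\gamma)<\infty$. Moreover, $1/V_\pm(\cdot;0,\gamma)$ is integrable near zero. Thus exactly one orbit leaves $O$ and exactly one orbit enters $O$, and both do so at a finite value of $s$.
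\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{contr}. For $\ell>0$, the two arcs belong to the orbit through the regular point $(\ell,0)$. As $\ell\searrow0$, the functions $V_\pm(\cdot;\ell,\gamma)$ increase by comparison and obey \eqref{modulus}. They thus converge on $(0,1)$ to positive solutions vanishing at zero. Next, $V_++\Phi$ decreases for $w>1$ while $\Phi(w)\to\infty$ as $w\to\infty$, whence $R_+<\infty$.

Finally, let $\nu:=\max\{(1+r)/2,1+r-p\}<1$. Since $r-\nu\le\min\{\nu-1,p-1\}$, the function $\varepsilon w^\nu$ is a subsolution to \eqref{arc} near zero for small $\varepsilon>0$. Hence $V_\pm(w;0,\gamma)\ge\varepsilon w^\nu$ near zero, which gives the integrability.
\end{proof}

\subsection{Behavior at the edges of the support}

The next lemma describes both edges at once. The case $m+q>2$ is in \cite[Section~2]{ILS}, and the behavior at the right edge was obtained for $f^*$ in \cite[Proposition~2.8]{IL24}.

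\begin{lemma}\label{lem.edge}
Let $f$ be an elementary profile with $\beta>0$, let $\xi_e\in(0,\infty)$ be an endpoint of its positivity set, and put $d=|\xi-\xi_e|$. As $\xi\to\xi_e$ within the positivity set:
\begin{itemize}
\item if $m+q<2$, then $f^{m-q}\sim\dfrac{(m-q)^2}{2m(m+q)}\,\xi_e^\sigma d^2$;
\item if $m+q=2$, then $f^{m-1}\sim\dfrac{m-1}{2m}\big(\sqrt{\beta^2+4m}\pm\beta\big)\xi_ed$, with the sign $+$ at the left edge and the sign $-$ at the right edge;
\item if $m+q>2$, then $f^{m-1}\sim\dfrac{m-1}{m}\beta\xi_ed$ at the left edge and $f^{1-q}\sim\dfrac{1-q}{\beta}\xi_e^{\sigma-1}d$ at the right edge.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that $V_\pm(w;0,\gamma)\sim cw^\nu$ as $w\to0$, where
$$
(\nu,c)=\begin{cases}
\big((1+r)/2,\ \sqrt{2b/(1+r)}\big) & \text{if } m+q<2,\\
\big(p,\ (\sqrt{\gamma^2+4mb}\pm\gamma)/2\big) & \text{if } m+q=2,\\
(p,\ \gamma) & \text{if } m+q>2, \text{ for } V_+,\\
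(1+r-p,\ mb/\gamma) & \text{if } m+q>2, \text{ for } V_-.
\end{cases}
$$
Indeed, for $V=\tilde cw^\nu$ with $\tilde c>0$,
$$
V'\pm\varphi+\frac gV=\tilde c\nu w^{\nu-1}\mp\gamma pw^{p-1}-\frac{b}{\tilde c}w^{r-\nu}+O(1).
$$
In each case, the coefficient of the most singular power has the sign of $\tilde c-c$, and the claim follows by comparison. Integrating $|w'|\sim cw^\nu$ gives $w^{1-\nu}\sim(1-\nu)cd/\xi_e$, and it remains to undo \eqref{change}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Closed orbits and trajectory analysis}\label{sec.orbits}
%%%%%%%%%%%%%%%%%%%%

If $R_+(\ell,\gamma)=R_-(\ell,\gamma)>1$, the two arcs attached to $(\ell,0)$ form a closed curve. It is a periodic orbit when $\ell>0$ and a loop from $O$ to $O$ when $\ell=0$. We treat the two cases together.

\subsection{Monotonicity and continuous dependence}

\begin{lemma}\label{lem.R}
\begin{itemize}
\item[(a)] The functions $R_\pm$ are non-increasing with respect to $\ell$.
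\item[(b)] If $\gamma_1<\gamma_2$, then $R_+(\ell,\gamma_1)\le R_+(\ell,\gamma_2)$ and $R_-(\ell,\gamma_2)\le R_-(\ell,\gamma_1)$, and the functions $V_\pm$ are ordered in the same way. Each of the two inequalities is strict if its left-hand side belongs to $(1,\infty)$.
\item[(c)] If $\gamma\le\gamma_H$, then $R_-(\ell,\gamma)>1$.
\item[(d)] As maps into $[1,\infty]$, the functions $R_\pm$ are continuous at each point where they exceed $1$, and their restrictions to $[0,1)\times(-\infty,\gamma_H]$ are continuous.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because distinct arcs do not meet.

(b) Of the two solutions, let $\overline V$ be the one for which $\mp\varphi$ is larger and $\underline V$ the other one. By comparison, $D:=\overline V-\underline V\ge0$ on $[\ell,1]$. For $w>1$, we have $g>0$ and
$$
D'=(\gamma_2-\gamma_1)pw^{p-1}+\frac{g}{\overline V\,\underline V}\,D.
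$$
Thus $D$ is positive and increasing for $w>1$ as long as $\underline V>0$, which proves (b).

(c) In a left neighborhood of $w=1$ we have $\varphi\ge a(1-w^{p-1})\ge-C(1-w)$ and $-g\ge c(1-w)$ for some $c,C>0$. Hence $V_-'\ge(1-w)(c/V_--C)$, which is positive when $V_-$ is small. Therefore $V_-$ cannot tend to zero as $w\nearrow1$.

(d) By \eqref{contr} and \eqref{modulus}, $V_\pm(1;\ell,\gamma)$ is continuous in $(\ell,\gamma)$, and it is positive exactly when $R_\pm>1$. In that case, we apply continuous dependence to the orbit through $(1,\pm V_\pm(1))$. If $R_\pm$ is finite, this orbit crosses $\{v=0\}$ transversally at $(R_\pm,0)$. If it is infinite, nearby solutions to \eqref{arc} exist on arbitrarily long intervals. This gives the first statement.

Owing to (c), it remains to consider points where $R_+=1$. For $\gamma\le\gamma_H$ we have $\varphi\ge0$ on $[1,\infty)$, so that $V_+^2/2+G$ is non-increasing there. Thus $G(R_+)-G(1)\le V_+(1)^2/2$, and $R_+\to1$ when $V_+(1)\to0$.
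\end{proof}

\subsection{The phase plane for small and large $\gamma$}

\begin{lemma}\label{lem.extreme}
Let $\ell\in[0,1)$.
\begin{itemize}
\item[(a)] If $\gamma\le a$, then $R_+(\ell,\gamma)<R_-(\ell,\gamma)$.
\item[(b)] If $\gamma\ge\gamma_H$, then $R_-(\ell,\gamma)<R_+(\ell,\gamma)$. Moreover, the orbit arriving at $(\ell,0)$ stays in $\{w>0\}$ for all earlier values of $s$ and tends to $P$ as $s\to-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $w\ne1$, the ratio $(w^p-1)/(w-1)$ belongs to $(0,1)$. Hence $\Phi(w)-\Phi(1)$ has the sign of $w-1$. By \eqref{y}, the function $E:=(y-\Phi(1))^2/2+G(w)$ satisfies
$$
E'=-g(w)\big(\Phi(w)-\Phi(1)\big)<0 \qquad\text{for } w\ne1.
$$
Its restriction to $\{v=0\}$ is $e(w):=(\Phi(w)-\Phi(1))^2/2+G(w)$, which increases on $[1,\infty)$. Either $R_-=\infty$, or $e(R_+)<e(\ell)<e(R_-)$. In both cases $R_+<R_-$.

(b) Let $\mu:=a(1-p)/[b(1-r)]$. For $w\ne1$,
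$$
\varphi(w)\le a(1-w^{p-1})<a(1-p)\ln w<\frac{a(1-p)}{1-r}\int_r^1w^z\ln w\,dz=\mu g(w).
$$
On $\{w\ge0,\ v>-1/\mu\}$, define
$$
H(w,v):=G(w)+\int_0^v\frac{z\,dz}{1+\mu z}.
$$
The sublevel sets of $H$ are compact and, along the orbits of \eqref{syst},
$$
H'=\frac{v^2\,[\mu g(w)-\varphi(w)]}{1+\mu v}.
$$
Thus $H$ is strictly increasing along non-constant orbits. It follows that $R_-<\infty$ and $G(R_-)<G(\ell)<G(R_+)$, whence $R_-<R_+$. Followed backwards, the orbit arriving at $(\ell,0)$ enters and stays in a set $\{H\le c\}$ with $c<G(\ell)\le0$. This compact set does not meet $\{w=0\}$, where $H\ge0$, and LaSalle's invariance principle gives the convergence to $P$.
\end{proof}

\begin{proposition}\label{prop.Gamma}
For each $\ell\in[0,1)$ there is $\Gamma(\ell)\in(a,\gamma_H)$ such that
\begin{equation}\label{sign}
\mathrm{sign}\big(R_+(\ell,\gamma)-R_-(\ell,\gamma)\big)=\mathrm{sign}\big(\gamma-\Gamma(\ell)\big), \qquad \gamma\in\real.
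\end{equation}
The function $\Gamma$ is continuous on $[0,1)$ and $\Gamma(\ell)\to\gamma_H$ as $\ell\to1$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem.R}~(d) and~\ref{lem.extreme}, $R_+=R_-$ for some $\gamma=\Gamma(\ell)\in(a,\gamma_H)$. The common value lies in $(1,\infty)$ by Lemmas~\ref{lem.arc} and~\ref{lem.R}~(c), so that Lemma~\ref{lem.R}~(b) gives \eqref{sign}. The continuity of $\Gamma$ follows from \eqref{sign} and Lemma~\ref{lem.R}~(d).

Let $\ell>0$ and $\gamma=\Gamma(\ell)$. Since $(v^2/2+G(w))'=-\varphi(w)v^2$, the increasing function $\varphi$ takes negative values on the periodic orbit through $(\ell,0)$. Hence $\varphi(\ell)<0$; that is, $\Gamma(\ell)>\gamma_H\ell^{1-p}$, and the last statement follows.
\end{proof}

From now on,
$$
\gamma_*:=\Gamma(0), \qquad \beta_*:=A^{m-1}\gamma_*.
$$

\subsection{Uniqueness of the periodic orbit}

Our goal is to prove that $\Gamma$ is increasing. This relies on the following property, which holds throughout the range of $\gamma$ left by Lemma~\ref{lem.extreme}.

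\begin{lemma}\label{lem.h}
If $a\le\gamma\le\gamma_H$, then $h:=\varphi/g$ is strictly decreasing on $(0,1)$ and on $(1,\infty)$.
\end{lemma}

\begin{proof}
Let $\lambda:=\gamma/\gamma_H\in[p,1]$, $w\ne1$ and $z:=w^{r-1}$. Then $\varphi g'-\varphi'g=ab\lambda w^{p-1}B$, where
$$
B:=(1-p)(z-1)+\left(\frac{w^{1-p}}{\lambda}-1\right)(1-rz).
$$
If $rz\le1$, we use $w^{1-p}/\lambda-1\ge(1-p)\ln w$ and $(1-rz)\ln w\ge(1-r)\ln w=-\ln z$ to obtain
$$
B\ge(1-p)(z-1-\ln z)>0.
$$
If $rz>1$, then $w<1$ and $w^{1-p}/\lambda-1<(1-p)/p$. Since $r<p$,
$$
B>\frac{1-p}{p}\big[(p-r)z+1-p\big]>0. \qedhere
$$
\end{proof}

For $\ell\in(0,1)$ and $\gamma=\Gamma(\ell)$, let $I(\ell):=\oint\varphi(w)\,ds$, the integral being taken over one period of the orbit through $(\ell,0)$.

\begin{lemma}\label{lem.local}
Let $\ell_0\in(0,1)$. If $I(\ell_0)\ne0$, then $\Gamma(\ell)-\Gamma(\ell_0)$ has the sign of $I(\ell_0)(\ell_0-\ell)$ for $\ell$ close to $\ell_0$. If $I(\ell_0)=0$, then $\Gamma$ has a strict local maximum at $\ell_0$.
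\end{lemma}

\begin{proof}
\textbf{Step 1.} Fix $\gamma=\Gamma(\ell_0)$. For $\ell$ close to $\ell_0$, let $\mathcal{C}_\ell$ be the piece of orbit from $(\ell,0)$ to its first return $(\Pi(\ell),0)$ to the segment $(0,1)\times\{0\}$, and let $J(\ell):=\int_{\mathcal{C}_\ell}\varphi\,ds$. The functions $\Pi$ and $J$ are smooth, with $\Pi(\ell_0)=\ell_0$ and $J(\ell_0)=I(\ell_0)$. The vector field in \eqref{syst} has divergence $-\varphi$, and Liouville's formula gives
\begin{equation}\label{liouville}
g(\Pi(\ell))\,\Pi'(\ell)=g(\ell)e^{-J(\ell)}.
\end{equation}
Moreover, $R_-(\Pi(\ell),\gamma)=R_+(\ell,\gamma)$, and $R_-(\cdot,\gamma)$ is strictly decreasing near $\ell_0$. By \eqref{sign},
\begin{equation}\label{signPi}
\mathrm{sign}\big(\Pi(\ell)-\ell\big)=\mathrm{sign}\big(\Gamma(\ell)-\Gamma(\ell_0)\big).
\end{equation}
Since $\Pi'(\ell_0)=e^{-I(\ell_0)}$, this proves the first statement.

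\medskip

\noindent\textbf{Step 2.} Assume that $I(\ell_0)=0$, so that $\Pi'(\ell_0)=1$. We show that $J'(\ell_0)>0$. Set $\psi:=\varphi-h(\ell_0)g$. By \eqref{y},
\begin{equation}\label{Jpsi}
J(\ell)-\int_{\mathcal{C}_\ell}\psi\,ds=h(\ell_0)\big[\Phi(\ell)-\Phi(\Pi(\ell))\big]=o(|\ell-\ell_0|),
\end{equation}
and in particular $\int_{\mathcal{C}_{\ell_0}}\psi\,ds=0$. Lemma~\ref{lem.h} and $\varphi(1)>0$ imply that $\psi<0$ on $(0,\ell_0)$ and $\psi>0$ on $(\ell_0,1]$. Therefore $\psi$ vanishes at some $w_1\in(1,R_+(\ell_0,\gamma))$. Using again Lemma~\ref{lem.h}, we see that $\psi>0$ on $(\ell_0,w_1)$ and that $\psi/g$ is negative and decreasing on $(w_1,\infty)$.

Let $\ell<\ell_0$ be close to $\ell_0$. Then $\mathcal{C}_\ell$ lies outside the periodic orbit $\mathcal{C}_{\ell_0}$. We compare the integrals of $\psi$ over these two curves in three regions.

$\bullet$ The region $\{w<\ell_0\}$ is visited only by $\mathcal{C}_\ell$, and its contribution is negative.

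$\bullet$ In $\{\ell_0<w<w_1\}$, each arc $v=\pm V(w)$ contributes $\int_{\ell_0}^{w_1}(\psi/V)\,dw$, with $\psi>0$, and both functions $V$ are larger for $\mathcal{C}_\ell$ than for $\mathcal{C}_{\ell_0}$. In addition, $\partial_\ell V_+(w;\ell_0,\gamma)<0$ for $w\in[1,w_1]$, because the flow induces local diffeomorphisms between transversal segments. The contribution of $\mathcal{C}_\ell$ is thus smaller by at least $c(\ell_0-\ell)$, with $c>0$ independent of $\ell$.

$\bullet$ In $\{w>w_1\}$, \eqref{y} allows us to write each curve as a graph $w=W(y)$, and its contribution is $\int(\psi/g)(W(y))\,dy$. For $\mathcal{C}_\ell$, the interval of integration is larger, and so is $W$ on the common interval. Since $\psi/g$ is negative and decreasing, the contribution of $\mathcal{C}_\ell$ is smaller.

Adding up, $\int_{\mathcal{C}_\ell}\psi\,ds\le-c(\ell_0-\ell)$, and \eqref{Jpsi} gives $J'(\ell_0)\ge c$.

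\medskip

\noindent\textbf{Step 3.} By \eqref{liouville}, the function $Q:=G\circ\Pi-G$ satisfies $Q'=g\,(e^{-J}-1)$. Hence $Q(\ell_0)=Q'(\ell_0)=0$ and $Q''(\ell_0)=-g(\ell_0)J'(\ell_0)>0$. As $G$ decreases on $(0,1)$, we obtain $\Pi(\ell)<\ell$ for $\ell\ne\ell_0$ close to $\ell_0$, and we conclude by \eqref{signPi}.
\end{proof}

\begin{proposition}\label{prop.cycle}
The function $\Gamma$ is an increasing bijection from $[0,1)$ onto $[\gamma_*,\gamma_H)$. The system \eqref{syst} has a periodic orbit if and only if $\gamma\in(\gamma_*,\gamma_H)$. This orbit is unique, hyperbolic and repelling.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.local}, $\Gamma$ has no local minimum in $(0,1)$. Assume for contradiction that $I(\ell_0)\ge0$ for some $\ell_0$. Then $\Gamma<\Gamma(\ell_0)$ in a right neighborhood of $\ell_0$. Since $\Gamma(\ell)\to\gamma_H>\Gamma(\ell_0)$ as $\ell\to1$, there is a local minimum in $(\ell_0,1)$, a contradiction. Thus $I<0$ on $(0,1)$, and $\Gamma$ is strictly increasing by Lemma~\ref{lem.local} and continuity. Any periodic orbit consists of the two arcs attached to its leftmost point $(\ell,0)$, so that $\gamma=\Gamma(\ell)$, and its multiplier is $e^{-I(\ell)}>1$.
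\end{proof}

\subsection{The other trajectories}

By the forward, respectively backward, orbit of $O$ we mean the orbit leaving, respectively entering, $O$.

\begin{proposition}\label{prop.traj}
Let $\ell\in[0,1)$.
\begin{itemize}
\item[(a)] If $\gamma<\Gamma(\ell)$, the forward orbit of $(\ell,0)$ stays in $\{w>0\}$ and tends to $P$ as $s\to\infty$.
\item[(b)] If $\gamma>\Gamma(\ell)$, the forward orbit of $(\ell,0)$ reaches $\{w=0\}$ at a finite value of $s$. If $\ell=0$, it does so with $v<0$.
\item[(c)] If $\gamma<\gamma_*$, then either the backward orbit of $(\ell,0)$ reaches $\{w=0\}$ at a finite value of $s$, or $w$ is unbounded on it.
\item[(d)] If $\gamma_*<\gamma<\gamma_H$, the backward orbit of $O$ stays in $\{w>0\}$ and approaches the periodic orbit as $s\to-\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
We drop $\gamma$ from the notation.

(a) Here $R_+(\ell)<R_-(\ell)$. If $R_+(\ell)=1$, the orbit tends to $P$. Otherwise it continues along a lower arc lying above $v=-V_-(w;\ell)$. By the uniqueness in Lemma~\ref{lem.arc}, this arc ends at a point $(\ell_1,0)$ with $\ell_1\in(\ell,1]$. If $\ell_1=1$, the orbit tends to $P$. Otherwise $\gamma<\Gamma(\ell_1)$ by Proposition~\ref{prop.cycle}, and we iterate. If the process does not stop, we obtain a sequence $\ell_n\nearrow\ell_\infty$ with $R_-(\ell_{n+1})=R_+(\ell_n)$. Were $\ell_\infty<1$, Lemma~\ref{lem.R}~(d) would give $\gamma=\Gamma(\ell_\infty)>\Gamma(\ell)$. Hence $\ell_\infty=1$, and the orbit tends to the attracting point $P$.

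(b) Here $R_+(\ell)>R_-(\ell)\ge1$, and the orbit continues from $(R_+(\ell),0)$ along a lower arc. This arc does not end at $P$: if $\gamma>\gamma_H$, then $P$ is repelling, while if $\gamma\le\gamma_H$, the arc passes below the point $(1,-V_-(1;\ell))$ by Lemma~\ref{lem.R}~(c). It thus lies below $v=-V_-(w;\ell)$. Either it reaches $\{w=0\}$, or it ends at $(\ell_1,0)$ with $0<\ell_1<\ell$. If $\ell=0$, the first alternative holds, and $v\ne0$ at the end by Lemma~\ref{lem.arc}. In the second alternative $\gamma>\Gamma(\ell_1)$, and we iterate. An infinite sequence $\ell_n\searrow\ell_\infty\ge0$ would satisfy, by Lemma~\ref{lem.R}~(a) and~(d),
$$
R_-(\ell_\infty)\ge R_-(\ell_{n+1})=R_+(\ell_n)\longrightarrow R_+(\ell_\infty),
$$
which contradicts \eqref{sign} since $\gamma>\Gamma(\ell_\infty)$.

(c) Now $R_->R_+$ on $[0,1)$, and no backward orbit tends to the attracting point $P$. Assume that $w$ is bounded on the backward orbit and that the latter does not reach $\{w=0\}$. As in (b), it passes through points $(\ell_n,0)$ with $\ell_n\searrow\ell_\infty$, and $R_+(\ell_\infty)\ge R_+(\ell_{n+1})=R_-(\ell_n)\to R_-(\ell_\infty)$, a contradiction.

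(d) Let $\bar\ell:=\Gamma^{-1}(\gamma)$. Then $1<R_-<R_+$ on $[0,\bar\ell)$, and the backward orbit of $O$ stays outside the periodic orbit. Arguing as in (a) with the roles of upper and lower arcs exchanged, we see that it passes through points $(\ell_n,0)$ with $\ell_n\nearrow\ell_\infty\le\bar\ell$ and $R_+(\ell_{n+1})=R_-(\ell_n)$. In the limit $\Gamma(\ell_\infty)=\gamma$; that is, $\ell_\infty=\bar\ell$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{th.1}, \ref{th.2} and~\ref{th.3}}\label{sec.proofs}
%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{th.1}]
If a profile is supported in a compact subset of $(0,\infty)$, each component of its positivity set gives an orbit which leaves $O$ and returns to $O$. Proposition~\ref{prop.traj}~(a) and~(b) with $\ell=0$ then force $\gamma=\gamma_*$.

Conversely, for $\gamma=\gamma_*$ the two arcs attached to $O$ form such an orbit. By Lemma~\ref{lem.arc}, it is unique and it is described over a bounded interval of $s$, which we translate to $(0,\ln\xi_0)$. Both $w$ and $w'$ vanish at the ends of this interval. The extension of $w$ by zero is therefore a $C^1$ solution to \eqref{lienard}, and it defines $f_*$.

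Proposition~\ref{prop.Gamma} gives $\beta_H/m<\beta_*<\beta_H$. Finally, let $\gamma^*:=A^{1-m}\beta^*$. Since $f^*$ is non-increasing with $f^*(0)>0$, its orbit is a single lower arc going from $w=\infty$ to $O$. Thus $R_-(0,\gamma^*)=\infty$, and $\gamma^*<\gamma_*$ by \eqref{sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.2}]
Such a profile has to correspond to the orbit entering $O$, parametrized so as to arrive at $s=0$. This gives uniqueness. By Lemma~\ref{lem.origin}, $w$ has to be positive and bounded on $(-\infty,0)$. This fails for $\gamma<\gamma_*$ by Proposition~\ref{prop.traj}~(c), and for $\gamma=\gamma_*$ because the orbit is then the loop.

For $\gamma\ge\gamma_H$, the orbit tends to $P$ as $s\to-\infty$ by Lemma~\ref{lem.extreme}~(b), and we obtain a profile satisfying (a). For $\gamma\in(\gamma_*,\gamma_H)$, it approaches the periodic orbit by Proposition~\ref{prop.traj}~(d), and we again obtain a profile. A solution approaching a hyperbolic periodic orbit has an asymptotic phase \cite[Chapter~13, Theorem~2.2]{CL55}. By Proposition~\ref{prop.cycle}, there is thus a positive non-constant periodic solution $\bar w$ with $w(s)-\bar w(s)\to0$ as $s\to-\infty$, and (b) holds with $\omega_\beta:=A\bar w^p$.
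\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.3}]
Let $f$ be an elementary profile.

\medskip

\noindent\textbf{Step 1: $f(0)>0$.} We may assume that $f(0)=1$. For each $\beta$, the contraction principle provides a unique local solution to \eqref{integral} with $f(0)=1$, and $(f^m)'(\xi)=-\alpha\xi/N+o(\xi)$ as $\xi\to0$. Since $v=-kw+A^{-m}\xi^{1-k}(f^m)'$, its orbit begins with a lower arc $v=-V^\gamma(w)$ such that
$$
V^\gamma(w)=kw+\frac{\kappa\gamma}{N}w^p+o(w^p) \qquad\text{as } w\to\infty.
$$
If $\gamma_1<\gamma_2$, then $V^{\gamma_2}-V^{\gamma_1}$ is positive for large $w$, and by \eqref{arc} its derivative is negative at any zero. It is therefore positive wherever it is defined. We also know that $V^{\gamma^*}=V_-(\cdot;0,\gamma^*)$ on $(0,\infty)$.

If $\gamma>\gamma^*$, then $V^\gamma$ is defined on $(0,\infty)$ and $V^\gamma>V^{\gamma^*}\ge V_-(\cdot;0,\gamma)$ by Lemma~\ref{lem.R}~(b). Lemma~\ref{lem.arc} gives $V^\gamma(0)>0$, so that the contact condition fails and there is no profile.

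If $\gamma<\gamma^*$, then $V^\gamma<V^{\gamma^*}\le V_-(\cdot;0,\gamma)$, and by Lemma~\ref{lem.arc} the arc ends at $(\ell,0)$ for some $\ell\in(0,1]$. Either $\ell=1$, or $\gamma<\gamma_*<\Gamma(\ell)$ and Proposition~\ref{prop.traj}~(a) applies. In both cases the orbit tends to $P$, and we obtain (b).

\medskip

\noindent\textbf{Step 2: $f(0)=0$.} Bounded positivity sets are covered by Theorems~\ref{th.1} and~\ref{th.2}. A positivity set $(\xi_1,\infty)$ with $\xi_1>0$ corresponds to the orbit leaving $O$. By Proposition~\ref{prop.traj}~(a) and~(b), this orbit stays in $\{w>0\}$ exactly when $\gamma<\gamma_*$, and it then tends to $P$. This is (c).

Assume finally that the positivity set is $(0,\infty)$. Then $w$ is positive and bounded on $\real$ by Lemma~\ref{lem.origin}, and $w\equiv1$ gives (a). Otherwise the orbit contains a point $(\ell,0)$ with $\ell\in(0,1)$. Indeed, if not, all its arcs have left endpoint $1$, so that it goes from $P$ to $P$ within $\{w>1\}$, which contradicts \eqref{y}. Proposition~\ref{prop.traj}~(b) and~(c) now yield $\gamma_*\le\gamma\le\Gamma(\ell)$.

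The case $\gamma=\Gamma(\ell)$ is (d). If $\gamma_*\le\gamma<\Gamma(\ell)$, that is, $\Gamma^{-1}(\gamma)<\ell<1$, then the orbit through $(\ell,0)$ is enclosed by the periodic orbit or by the loop. It cannot reach $O$ by Lemma~\ref{lem.arc}. It is thus defined and bounded on $\real$, and it tends to $P$ by Proposition~\ref{prop.traj}~(a). This is (e).

\medskip

\noindent\textbf{Step 3: general profiles.} By the contact condition, the restriction of a profile to a component of its positivity set, extended by zero, is an elementary profile. Conversely, a finite sum of elementary profiles with disjoint positivity sets is a profile. An infinite sum can only occur for $\beta=\beta_*$. In that case $w$ is a sum of translates of a single compactly supported $C^1$ function, with disjoint positivity sets, and Lemma~\ref{lem.origin} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{th.4}}\label{sec.cauchy}
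%%%%%%%%%%%%%%%%%%%%

Solutions, subsolutions and supersolutions are understood in the weak sense. They are non-negative and locally bounded, with $\nabla u^m\in L^2_{\rm loc}$. Eq.~\eqref{eq1} is invariant under rotations and under the scaling $u\mapsto\lambda^{-\kappa}u(t,\lambda x)$, both of which preserve $\M$. We use three known facts.

\begin{itemize}
\item[(F1)] For non-negative $u_0\in L^\infty(\real^N)$, the Cauchy problem has a unique bounded solution. It satisfies $\|u(t)\|_\infty\le\|u_0\|_\infty$, and $u(t)$ has compact support for $t>0$ \cite[Theorem~1.1]{ILS24}.
\item[(F2)] If $u_1$ is a subsolution and $u_2$ is a supersolution, then
\begin{equation}\label{kato}
\partial_t(u_1-u_2)_+-\Delta(u_1^m-u_2^m)_++|x|^\sigma(u_1^q-u_2^q)_+\le0
\end{equation}
in the sense of distributions. The comparison principle holds in bounded cylinders, and in $\real^N$ when $u_1$ is bounded. Uniformly bounded solutions depend continuously on their initial data in $L^1_{\rm loc}$. See \cite{Ot96} and \cite[Section~2]{ILS24}.
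\item[(F3)] Uniformly bounded solutions to $\partial_tu-\Delta u^m=F$, with uniformly bounded $F$, are equicontinuous on compact subsets of their domain \cite{DB83,Sa83}.
\end{itemize}

\subsection{Convergence to $U^*$}

\begin{proof}[Proof of Theorem~\ref{th.4}~(a)]
We write $U$, $\alpha$, $\beta$ for $U^*$, $\alpha^*$, $\beta^*$. The function $U$ is strictly decreasing in time where it is positive. Since $u(t_0)$ is continuous, compactly supported and positive at the origin, comparison provides $T>0$ such that $U(t+T)\le u(t)\le U(t-T)$ for $t\ge t_0$. Hence
$$
\tau(t):=\max\{\tau\in\real:\ u(t)\le U(t+\tau)\}
$$
is bounded for $t\ge t_0$, and it is non-decreasing by comparison. Replacing $U$ by a time translate, and $f^*$, $\xi^*$ accordingly, we may assume that $\tau(t)\nearrow0$ as $t\to\infty$.

Given $t_n\to\infty$, the solutions $u_n(t,x):=e^{\alpha t_n}u(t+t_n,e^{-\beta t_n}x)$ satisfy $u_n(t)\le U(t+\tau(t+t_n))$. By (F3) and the local energy estimate, a subsequence converges, uniformly in $x$ and locally uniformly in $t$, to a solution $\tilde u\le U$ on $\real\times\real^N$. We claim that, for some sequence $(t_n)$,
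\begin{equation}\label{touch}
\tilde u(0,x_0)=U(0,x_0) \qquad\text{at some point } x_0 \text{ with } |x_0|<\xi^*.
\end{equation}

\noindent\textbf{Step 1.} Assume that the claim is false. Choose $\delta>0$ such that $q\delta^{q-1}>\alpha+N\beta$, and $\rho\in(0,\xi^*)$ such that $f^*(\xi)\le\delta\xi^\kappa$ for $\xi\ge\rho$. By compactness, there is $c>0$ such that $e^{\alpha t}u(t,e^{-\beta t}x)\le f^*(|x|)-c$ for $|x|\le\rho$ and all large $t$. Fix a convergent sequence $u_n\to\tilde u$. For some $\varepsilon>0$, the function
$$
z(t,x):=\big(\tilde u(t,x)-U(t+3\varepsilon,x)\big)_+
$$
then vanishes for $|x|\le\rho e^{-\beta t}$, $t\in\real$. Where $z>0$, we thus have $\tilde u\le U\le\delta|x|^\kappa$ and
$$
|x|^\sigma\big(\tilde u^q(t,x)-U^q(t+3\varepsilon,x)\big)\ge q|x|^\sigma\tilde u^{q-1}z\ge q\delta^{q-1}z.
$$
Integrating \eqref{kato} gives, for $t'<t$,
$$
\|z(t)\|_1\le e^{-q\delta^{q-1}(t-t')}\|U(t')\|_1=Ce^{-q\delta^{q-1}(t-t')}e^{-(\alpha+N\beta)t'}.
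$$
Letting $t'\to-\infty$, we obtain $\tilde u(t)\le U(t+3\varepsilon)$ for all $t\in\real$.

\medskip

\noindent\textbf{Step 2.} Let $\rho_1:=\xi^*e^{-2\beta\varepsilon}$. On $\{|x|\le\rho_1\}$, the function $U(\varepsilon)-U(3\varepsilon)$ has a positive lower bound, so that $u_n(0)\le U(\varepsilon)$ there for large $n$.

Next, there is $\eta\in(0,\rho_1/2)$ such that $\tilde u=0$ on the cylinder $[-\eta,0]\times\overline{B(x_1,\eta)}$ whenever $|x_1|\ge\rho_1$. In this cylinder we use the barrier of \cite{EK79} and \cite[Section~3]{ILS24},
$$
\bar u(t,x):=\Big[(-c_1t)^{m/(1-q)}+\big(c_1|x-x_1|^2\big)^{m/(m-q)}\Big]^{1/m}.
$$
It satisfies $\partial_t\bar u\ge-c_1\bar u^q/(1-q)$ and $\Delta\bar u^m\le C(N,m,q)c_1\bar u^q$. Since $|x|\ge\rho_1/2$ in the cylinder, $\bar u$ is a supersolution for some small $c_1>0$ independent of $x_1$. It has a positive lower bound on the parabolic boundary, while $u_n\to0$ uniformly in the cylinder. Hence $u_n(0,x_1)\le\bar u(0,x_1)=0$ for large $n$, uniformly in $x_1$.

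Altogether $u_n(0)\le U(\varepsilon)$ in $\real^N$; that is, $\tau(t_n)\ge\varepsilon$. This contradiction proves \eqref{touch}.

\medskip

\noindent\textbf{Step 3.} Let $u_n\to\tilde u$ satisfy \eqref{touch}. Near a contact point in $\{0\}\times B(0,\xi^*)$, both $\tilde u$ and $U$ are positive, hence classical solutions to a uniformly parabolic equation. By the strong maximum principle, the set of contact points is open in $B(0,\xi^*)$. It is also closed, and $0\le\tilde u\le U$, so that $\tilde u(0)=U(0)$ in $\real^N$. For each $\varepsilon>0$ there is thus $n$ with $U(\varepsilon)\le u_n(0)$, and then
$$
U(t+\varepsilon)\le u(t)\le U(t+\tau(t)), \qquad t\ge t_n.
$$
Since $\tau(t)\to0$ and $\varepsilon$ is arbitrary, \eqref{conv} follows from the uniform continuity of $f^*$.
\end{proof}

\subsection{The threshold}

The function $\Lambda(t)|x|^\kappa$ solves \eqref{eq1} whenever $\Lambda'=b\Lambda^m-\Lambda^q$. Recalling that $b=A^{q-m}$, we deduce by comparison that, for any bounded solution $u$,
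\begin{align}
\M(u(t_0))<A\ &\Longrightarrow\ u \text{ vanishes in finite time},\label{small}\\
\M(u(t_0))\le L\ &\Longrightarrow\ \M(u(t))\le2L \quad\text{for } 0\le t-t_0\le c_0L^{1-m},\label{double}
\end{align}
where $c_0>0$ depends only on $N$ and $m$.

\begin{lemma}\label{lem.fill}
\begin{itemize}
\item[(a)] Let $\phi\in C_c(\real^N)$, $\phi\ge0$, $\phi\not\equiv0$. For all large $L$, the solution with initial condition $L\phi$ is positive at $x=0$ at some positive time.
\item[(b)] Let $u$ be a bounded solution with continuous initial condition, $\M(u(0))<\infty$ and $\sup_{t>0}\M(u(t))=\infty$. Then $u(t,0)>0$ for some $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $u$ is this solution, then $\hat u_L(t,x):=L^{-1}u(L^{1-m}t,x)$ is bounded by $\|\phi\|_\infty$ and solves
\begin{equation}\label{eqL}
\partial_t\hat u_L-\Delta\hat u_L^m+L^{q-m}|x|^\sigma\hat u_L^q=0
\end{equation}
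with initial condition $\phi$. By (F3), as $L\to\infty$, it converges locally uniformly in $(0,\infty)\times\real^N$ to the unique bounded solution to the porous medium equation with initial condition $\phi$. The latter lies above a Barenblatt solution and is thus positive at $x=0$ for large times, see \cite{Va07}.

(b) For large $L$, let $T_L<\infty$ be the supremum of the times $t$ such that $\M(u)\le L$ on $[0,t]$. By \eqref{double}, $T_L$ is bounded away from zero, and there are $t_L\in(T_L/2,T_L)$ and $x_L\ne0$ with $u(t_L,x_L)>L|x_L|^\kappa/2$. The function
$$
\hat u_L(t,x):=\frac{u(t_L+L^{1-m}t,|x_L|x)}{L|x_L|^\kappa}
$$
solves \eqref{eqL} and is bounded by $2|x|^\kappa$ for $-1\le t\le c_0$. By (F3), $\hat u_L(0)\ge1/4$ in a ball centered at $x_L/|x_L|$ whose radius does not depend on $L$. After a rotation and a scaling, $u(t_L)$ thus lies above $L\phi$ for a fixed function $\phi$, and (a) applies.
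\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.4}~(b)]
Let $\Theta_-$ be the set of $\theta>0$ for which $u_\theta$ vanishes in finite time, $\Theta_+$ the set of $\theta>0$ for which $u_\theta(t,0)>0$ for some $t>0$, and $\Theta_0$ the complement of their union in $(0,\infty)$. By Theorem~\ref{th.4}~(a), \eqref{conv} holds for $\theta\in\Theta_+$, and $\Theta_-\cap\Theta_+=\emptyset$. By comparison, \eqref{small} and Lemma~\ref{lem.fill}~(a), $\Theta_-$ is an interval containing all small $\theta$ and $\Theta_+$ is an interval containing all large $\theta$. If $\theta\notin\Theta_+$, then $\M(u_\theta(t))$ is bounded by Lemma~\ref{lem.fill}~(b). If $\theta\notin\Theta_-$, then $\M(u_\theta(t))\ge A$ for all $t$ by \eqref{small}. It remains to prove that $\Theta_0$ consists of exactly one point.

\medskip

\noindent\textbf{Step 1: $\Theta_0$ has at most one point.} Let $\theta_1\in\Theta_0$, $u:=u_{\theta_1}\le M|x|^\kappa$, and $0<\theta<\theta_1$. The solution to
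$$
\zeta'=-M^{q-1}(\zeta^q-\zeta^m), \qquad \zeta(0)=\theta/\theta_1<1,
$$
reaches zero in finite time. Up to that time, $\bar u(t,x):=\zeta(t)\,u\big(\int_0^t\zeta^{m-1},x\big)$ satisfies
$$
\partial_t\bar u-\Delta\bar u^m+|x|^\sigma\bar u^q=(\zeta^q-\zeta^m)\big(|x|^\sigma u^q-M^{q-1}u\big)\ge0,
$$
since $u^{1-q}\le M^{1-q}|x|^\sigma$. Hence $u_\theta\le\bar u$ and $\theta\in\Theta_-$.

\medskip

\noindent\textbf{Step 2: $\Theta_0$ is non-empty.} It suffices to show that $\Theta_+$ and $\Theta_-$ are open. For $\Theta_+$, this follows from (F2) and (F3).

Let $\theta_0\in\Theta_-$, with $u_{\theta_0}(T)\equiv0$ and $\M(u_{\theta_0}(t))\le M$ for all $t$. For $\theta\in(\theta_0,2\theta_0)$, let $T_\theta$ be the supremum of the times $t\le T+1$ such that $\M(u_\theta)\le4M$ on $[0,t]$. By \eqref{double}, $T_\theta\ge2t_1$ for some $t_1\in(0,T)$ independent of $\theta$.

We test \eqref{kato} with $\varrho(x):=(1+|x|^2)^{-N-\kappa}$. Since $|\Delta\varrho|\le C\varrho/(1+|x|^2)$ and $u_\theta^{m-1}\le(4M)^{m-1}|x|^2$, Gronwall's lemma gives
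$$
\int_{\real^N}(u_\theta-u_{\theta_0})(t)\,\varrho\,dx\le C(\theta-\theta_0), \qquad 0\le t<T_\theta.
$$
The same estimate, with the same constant, holds after applying any scaling $u\mapsto\lambda^{-\kappa}u(t,\lambda x)$ to both solutions. By \eqref{double} and (F3), all these rescaled solutions are equicontinuous near $\{|x|=1\}$, uniformly for $t\in[t_1,T_\theta)$. Therefore, if $\theta$ is close enough to $\theta_0$,
$$
\M\big(u_\theta(t)-u_{\theta_0}(t)\big)<\min\{A,M\}, \qquad t_1\le t<T_\theta.
$$
Then $\M(u_\theta)\le2M$ on $[t_1,T_\theta)$, and \eqref{double} forces $T_\theta=T+1$. Consequently $\M(u_\theta(T))<A$, and $\theta\in\Theta_-$ by \eqref{small}.

\medskip

We have shown that $\Theta_0=\{\theta_c\}$ for some $\theta_c\in(0,\infty)$. Finally, let $u_0(x)=f(|x|)$ with $f=f_*$ or $f$ as in Theorem~\ref{th.2}. Then $u_1$ is the self-similar solution \eqref{SSS}, which does not vanish in finite time and is zero at $x=0$ for all times. Hence $\theta_c=1$.
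\end{proof}

\end{document}
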